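# Short permutations containing all bond-free patterns, or almost all patterns, of a given length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bond of a permutation is a pair of neighbouring entries whose values differ by one. For all $b<k$ we construct a permutation of length $k(k+b)/4+o(k^2)$ which contains every pattern of length $k$ with at most $b$ bonds. In particular, length $(1/4+o(1))k^2$ suffices to contain every simple permutation of length $k$, which is half of what Miller's superpatterns require. We also construct a permutation of length $(35/162+o(1))k^2$ which contains almost all patterns of length $k$. This breaks the bound of $k^2/4$ obtained by Eriksson, Eriksson, Linusson and Wästlund in 2007.

## 0. Notation

Intervals are intervals of integers, and $[n]=[1,n]$. We write $\pi\in S_k$ as $\pi_1\pi_2\cdots\pi_k$, and call $i$ the *position* of the *value* $\pi_i$. A *descent* of a sequence $w_1,\dots,w_k$ is an index $i<k$ with $w_i>w_{i+1}$. Pairs of integers are compared lexicographically, and logarithms are natural.

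Asymptotic statements refer to $k\to\infty$, and the constants implied by $O(\cdot)$ are absolute. *Almost all* patterns of length $k$ means all but $o(k!)$ of them.

## 1. Introduction

A permutation $\sigma\in S_n$ *contains* $\pi\in S_k$ if some subsequence of $\sigma$ has its entries in the same relative order as $\pi$. Hegarty [H] studied *$k$-separators*, the permutations which contain no pattern of length $k$ twice. He found their maximum length to within one, and Bevan, Homberger and Tenner [BHT] later found it exactly. His paper ends by introducing a more general quantity, the largest number $P(k,l)$ of distinct patterns of length $k$ in a permutation of length $k+l$.

Separators describe the range in which $P(k,l)=\binom{k+l}{k}$. We are concerned with the opposite end, where $P(k,l)$ approaches $k!$. Two problems arise there.

*Containing every pattern.* Arratia [A] asked for the least length $L(k)$ of a *$k$-superpattern*, a permutation containing all of $S_k$. Miller [M] proved $L(k)\le k(k+1)/2$, and Engen and Vatter [EV] refined this to $\lceil (k^2+1)/2\rceil$. Hunter [Hu] showed that the constant $1/2$ is optimal for words on $(1+o(1))k$ letters. The conjecture of Alon recorded in [A], that a random permutation of length $(1/4+o(1))k^2$ is a $k$-superpattern, would give the constant $1/4$. See [HK] and [ADT] for work on random permutations.

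*Containing almost every pattern.* Eriksson, Eriksson, Linusson and Wästlund [EELW] showed that length $(1/4+o(1))k^2$ suffices for almost all patterns. Their argument relies on a typical permutation and its inverse each having about $k/2$ descents.

For both problems, counting subsequences gives the lower bound $(e^{-2}-o(1))k^2$. Chroman, Kwan and Singhal [CKS] improved this by a factor of $1.000076$.

Our first result reaches the constant $1/4$ in the worst case, subject to a single local condition on the pattern.

**Definition 1.1.** A *bond* of $\pi\in S_k$ is an index $i<k$ with $|\pi_{i+1}-\pi_i|=1$. Let $b(\pi)$ be the number of bonds. Let $L(k,b)$ be the least length of a permutation containing every $\pi\in S_k$ with $b(\pi)\le b$.

The bond-free permutations of length $k$ are exactly the $(k-1)$-separators of that length [Ho]. For $k\geq 4$ they include all *simple* permutations, those in which no proper block of two or more consecutive positions carries consecutive values. These already make up a proportion $e^{-2}+o(1)$ of $S_k$ [AAK].

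**Theorem 1.2.** *Uniformly for $0\le b\le k-1$,*
$$L(k,b)\le \frac{k(k+b)}{4}+O\big(k^{7/4}\sqrt{\log k}\,\big).\tag{1.1}$$
*In particular, some permutation of length $(1/4+o(1))k^2$ contains every bond-free permutation of length $k$, and hence every simple one.*

We know of no earlier bound for either family with a constant below $1/2$. Since a linear number of bonds is extremely rare, the theorem also has the following consequence.

**Corollary 1.3.** *Fix $0<\varepsilon<1/4$. For all large $k$, some permutation of length at most $(1/4+\varepsilon)k^2$ contains all but at most $(k!)^{1-3\varepsilon}$ patterns of length $k$.*

Our second result shows that $1/4$ is not the right constant for almost all patterns.

**Theorem 1.4.** *There is a permutation of length*
$$\frac{35}{162}\,k^2+O\big(k^{7/4}\sqrt{\log k}\,\big)\tag{1.2}$$
*which contains all but $O(k!/k)$ patterns of length $k$.*

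Here $35/162=0.2160\ldots$. Thus $P(k,l)=(1-o(1))k!$ already at lengths for which a random permutation almost never contains $12\cdots k$.

We do not improve the bound on $L(k)=L(k,k-1)$ itself. At that extreme, (1.1) only recovers Miller's constant.

The proofs, given in Section 2, use two known ideas. One is the tilted checkerboard of [EELW], which also appears in [M] and [H]. The other is Miller's zigzag ordering, together with her observation that one of two shifts of a pattern must do at least as well as their average [M, EV]. We use the zigzag ordering in both directions, on single rows in one and on long blocks of rows in the other. The number of rows needed then becomes essentially a *linear* function of the signs $(-1)^c$ of the columns used. We randomise these signs for Theorem 1.2 and optimise them for Theorem 1.4. Section 3 discusses what remains open.

## 2. Proofs

### 2.1. The construction

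**Definition 2.1.** Let $X,R,T$ be positive integers. A *cell* is a pair $(c,r)\in[X]\times[R]$ with $c\equiv r \pmod 2$. We call $c$ its column and $r$ its row. For $t\ge0$, the rows in $[tT+1,(t+1)T]$ form *block* $t$, and for such a row we put $\kappa(r)=(-1)^t r$. Order the cells

- *horizontally* by the pair $(c,\kappa(r))$;
- *vertically* by the pair $(r,(-1)^r c)$.

Let $Z(X,R,T)$ be the permutation obtained by listing the cells in horizontal order and recording their ranks in vertical order.

So even rows are tilted upwards and odd rows downwards. Each column runs down through the odd blocks and then up through the even blocks. The length of $Z(X,R,T)$ is at most $(XR+1)/2$.

Fix $\pi\in S_k$, and let $p_j=\pi^{-1}(j)$ be the position of the value $j$. For $j<k$ put
$$d_j=\operatorname{sign}(p_{j+1}-p_j),$$
and call $j$ *bonded* if $|p_{j+1}-p_j|=1$. There are exactly $b(\pi)$ bonded values.

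**Definition 2.2.** A *layout* of $\pi$ consists of the following data.

(i) A partition of the values $[k]$ into intervals $J_0<J_1<\dots<J_{m-1}$, called *windows*, and a number $\theta\in\{0,1\}$. These determine a sequence $w$ by
$$w_i=(-1)^{t+\theta}\pi_i\quad\text{whenever }\pi_i\in J_t.\tag{2.1}$$

(ii) Integers $1\le c_1\le\dots\le c_k$ such that $c_i<c_{i+1}$ for every descent $i$ of $w$.

Given a layout, put $\epsilon_i=(-1)^{c_i}$ and, for $j<k$,
$$\delta_j=\begin{cases}2,&\text{if $j$ is bonded},\\[2pt] 1-\tfrac12 d_j\,(\epsilon_{p_j}+\epsilon_{p_{j+1}}),&\text{otherwise}.\end{cases}\tag{2.2}$$
The *height* of a window $J$ is
$$H(J)=2+\sum_{j:\ j,\,j+1\in J}\delta_j.\tag{2.3}$$

The next lemma explains why bonds are the only obstacle.

**Lemma 2.3.** *If $j$ and $j+1$ lie in the same window and $j$ is not bonded, then $c_{p_j}\ne c_{p_{j+1}}$.*

*Proof.* Suppose the two are equal. Then $c$ is constant on the positions between $p_j$ and $p_{j+1}$, so $w$ is strictly increasing there. As $j$ is not bonded, some position $i$ lies strictly between $p_j$ and $p_{j+1}$. Hence $w_i$ lies strictly between $w_{p_j}$ and $w_{p_{j+1}}$. But by (2.1) these two numbers are consecutive integers, a contradiction. ∎

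**Lemma 2.4.** *Suppose $\pi$ has a layout with $c_k\le X$ and $(m+\theta)T\le R$, in which every window has height at most $T$. Then $Z(X,R,T)$ contains $\pi$.*

*Proof.* We assign a row $r_i\equiv c_i\pmod 2$ to each position $i$, one window at a time. The least value in $J_t$ receives the first row of block $t+\theta$ having the required parity.

Now let $j,j+1\in J_t$, write $u=p_j$ and $v=p_{j+1}$, and suppose $r_u$ has been chosen. Put
$$r_v-r_u=\begin{cases}1,&\text{if }\epsilon_u\ne\epsilon_v,\\ 0,&\text{if }\epsilon_u=\epsilon_v\text{ and }\epsilon_u(c_v-c_u)>0,\\ 2,&\text{otherwise}.\end{cases}\tag{2.4}$$
Then $r_v\equiv c_v\pmod 2$.

If $j$ is bonded, clearly $r_v-r_u\le\delta_j$. If it is not, then Lemma 2.3 and the monotonicity of $c$ give $\operatorname{sign}(c_v-c_u)=d_j$. Comparing (2.4) with (2.2) then shows that $r_v-r_u=\delta_j$. Since $H(J_t)\le T$, all the rows assigned to $J_t$ lie in block $t+\theta$. In particular, every $(c_i,r_i)$ is a cell.

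By (2.4), the cell of the value $j+1$ is strictly above that of $j$ in the vertical order whenever the two values share a window. The same holds when they do not, because later windows occupy later blocks. Thus the $k$ cells are distinct, and their vertical order is the order of the values $\pi_i$.

It remains to check that $(c_i,r_i)$ precedes $(c_{i+1},r_{i+1})$ horizontally. This is immediate if $c_i<c_{i+1}$. If $c_i=c_{i+1}$, then $w_i<w_{i+1}$, and $r_i\ne r_{i+1}$ because the cells are distinct. For every position $a$, the numbers $\kappa(r_a)$ and $w_a$ have the same sign. Moreover, $|\kappa(r_a)|=r_a$ is a weakly increasing function of $|w_a|=\pi_a$. Hence $\kappa(r_i)<\kappa(r_{i+1})$, as required. ∎

For the rest of the paper $k$ is large, and we put
$$\ell=\lceil k^{1/4}\rceil,\qquad \Delta=k^{3/4}\sqrt{\log k}.$$
We divide the *positions* $[k]$ into $\lceil k/\ell\rceil$ consecutive *segments*, each of size $\ell$ except possibly the last.

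### 2.2. Proof of Theorem 1.2 and Corollary 1.3

Put
$$W=\lceil k^{3/4}\rceil,\qquad T=W+2+\big\lceil\sqrt{2\ell W\log k}\,\big\rceil,$$
$$X=\lceil k/2\rceil+\lceil k/\ell\rceil+1,\qquad R=\Big(\Big\lfloor\frac{k+b}{W-1}\Big\rfloor+2\Big)T.$$
Then $X=k/2+O(\Delta)$ and $R=k+b+O(\Delta)$. The length of $Z(X,R,T)$ is therefore bounded as in (1.1). Let $\pi\in S_k$ have at most $b$ bonds. We find a layout to which Lemma 2.4 applies.

*Choice of the windows.* Give each bonded value weight $2$ and every other value weight $1$. The total weight is at most $k+b$. Cut $[k]$ greedily into windows of weight at most $W$. Every window but the last then has weight at least $W-1$. Their number $m$ is thus at most $\lfloor (k+b)/(W-1)\rfloor+1$, so that $(m+1)T\le R$.

*Choice of $\theta$.* Changing $\theta$ replaces $w$ by $-w$. The entries of $w$ are distinct, so each $i<k$ is a descent for exactly one choice of $\theta$. Choose $\theta$ so that $w$ has at most $(k-1)/2$ descents.

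*Choice of the columns.* Let $\xi_1,\dots,\xi_{\lceil k/\ell\rceil}$ be independent and uniform in $\{0,1\}$. For a position $i$ in the $s$-th segment, put
$$c_i=1+\#\{\text{descents }i'\text{ of }w\text{ with }i'<i\}+\xi_1+\dots+\xi_s.\tag{2.5}$$
Every outcome is a layout with $c_k\le X$.

The signs $\eta_s=(-1)^{\xi_1+\dots+\xi_s}$ are independent and uniform in $\{-1,1\}$. For $i$ in the $s$-th segment, $\epsilon_i$ is a non-random multiple $\pm\eta_s$ of $\eta_s$.

Fix a window $J$. The constant terms in (2.2), summed over $J$, amount to at most the weight of $J$. Each position occurs in at most two of the $\delta_j$. Hence
$$H(J)\le 2+W+\sum_{i:\ \pi_i\in J}a_i\epsilon_i\tag{2.6}$$
for some non-random coefficients with $|a_i|\le1$.

Let $n_s$ be the number of positions in the $s$-th segment whose values lie in $J$. The sum in (2.6) has the form $\sum_s A_s\eta_s$, with the $A_s$ non-random and $|A_s|\le n_s\le \ell$. Therefore
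$$\sum_s A_s^2\le\ell\sum_s n_s\le\ell W.$$
Hoeffding's inequality states that $\mathbb P(\sum_s A_s\eta_s>x)\le\exp(-x^2/(2\sum_s A_s^2))$ for $x>0$. Taking $x=\sqrt{2\ell W\log k}$, we obtain
$$\mathbb P\big(H(J)>T\big)\le 1/k.$$
There are fewer than $k$ windows, so for some outcome all of them have height at most $T$. Lemma 2.4 now shows that $Z(X,R,T)$ contains $\pi$. Since $X,R,T$ depend only on $k$ and $b$, Theorem 1.2 follows. ∎

For Corollary 1.3, take $b=\lfloor 7\varepsilon k/2\rfloor$. The right-hand side of (1.1) is then below $(1/4+\varepsilon)k^2$ for large $k$.

A permutation with at least $b$ bonds can be specified by choosing $b$ of its bonds, the direction of each, and the relative order of the $k-b$ monotone runs into which these bonds group the positions. The number of such permutations is therefore at most
$$\binom{k-1}{b}2^b(k-b)!\le\frac{2^b}{b!}\,k!=(k!)^{1-7\varepsilon/2+o(1)}.$$
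This proves the corollary. ∎

### 2.3. Proof of Theorem 1.4

We now use the single window $J_0=[k]$, with $\theta=0$ and $T=R$. Thus $w=\pi$, and every column of the checkerboard is increasing.

For a position $i$ with value $j=\pi_i$, put
$$h_i=\begin{cases}+1,&\text{if }1<j<k\text{ and }p_{j-1}<i<p_{j+1},\\ -1,&\text{if }1<j<k\text{ and }p_{j-1}>i>p_{j+1},\\ 0,&\text{otherwise}.\end{cases}$$
Call $i$ *rigid* if $h_i\ne0$. For $1<j<k$ we have $h_i=(d_{j-1}+d_j)/2$.

Sum (2.2) over all $j$. Using the second line of (2.2) for a bonded value causes an error of at most $2$, and the values $1$ and $k$ together cause an error of at most $1$. We obtain
$$H(J_0)\le k+2+2b(\pi)-\sum_{i=1}^k h_i\epsilon_i.\tag{2.7}$$
So each rigid position has a preferred sign $\epsilon_i=h_i$, and the signs at the other positions do not affect this bound. Meeting these preferences costs extra columns. We will meet most of them, overruling a preference when doing so saves two columns.

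Consider a segment whose rigid positions are $i_1<\dots<i_q$. For $1\le a<q$, let $D_a$ be the number of descents of $\pi$ in $[i_a,i_{a+1}-1]$, and put
$$x_a=\begin{cases}0,&\text{if }h_{i_a}h_{i_{a+1}}=(-1)^{D_a},\\ 1,&\text{otherwise}.\end{cases}\tag{2.8}$$
In each maximal run of ones in $x_1,\dots,x_{q-1}$, pair off the first with the second, the third with the fourth, and so on.

Let $M$ be the total number of rigid positions. Let $N$ be the total number of ones and $Y$ the total number of pairs, both summed over all segments. Write $\operatorname{des}(\pi)$ for the number of descents of $\pi$.

**Lemma 2.5.** *Every $\pi\in S_k$ has a layout, with one window and $\theta=0$, such that*
$$c_k\le 1+\lceil k/\ell\rceil+\operatorname{des}(\pi)+N-2Y,\tag{2.9}$$
$$H(J_0)\le k+2+2b(\pi)-M+2Y.\tag{2.10}$$

*Proof.* We prescribe a sign at each rigid position. Whenever $x_a$ and $x_{a+1}$ are paired, prescribe $-h_{i_{a+1}}$ at $i_{a+1}$. At every other rigid position $i$, prescribe $h_i$.

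The pairs are disjoint. So if we recompute (2.8) with the prescribed signs in place of the $h_i$, the paired ones become zeros and nothing else changes. This leaves $N-2Y$ ones.

Define the $c_i$ from left to right, starting from column $1$. Advance one column at each descent of $\pi$. For each remaining one $x_a$, advance one further column between positions $i_a$ and $i_a+1$. Finally, just before the first position of each segment, advance one more column if this is needed to give its first rigid position the prescribed sign.

Every rigid position now has its prescribed sign, and (2.9) holds. Exactly $Y$ rigid positions have $\epsilon_i=-h_i$. Hence $\sum_i h_i\epsilon_i=M-2Y$, and (2.10) follows from (2.7). ∎

**Lemma 2.6.** *For $\pi$ uniformly random in $S_k$,*
$$\mathbb EM=\frac{k-2}{3},\qquad \mathbb EN=\frac k6+O(k^{3/4}),\qquad \mathbb EY=\frac k{18}+O(k^{3/4}).$$

*Proof.* For $1<j<k$, the position $p_j$ lies between $p_{j-1}$ and $p_{j+1}$ with probability $1/3$. This gives $\mathbb EM$.

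Call a segment *clean* if any two of its values differ by at least $3$. A given segment fails to be clean with probability $O(\ell^2/k)$. Condition on the entries of a clean segment and on its set $\{i_1,\dots,i_q\}$ of rigid positions.

If $\pi_{i_a}=j$, consider the operation which exchanges the values $j-1$ and $j+1$. It reverses the sign of $h_{i_a}$. By cleanness, it changes neither the entries of the segment nor any other $h_i$ in the segment. These $q$ involutions therefore preserve the conditioning, and each reverses exactly one of the signs $h_{i_1},\dots,h_{i_q}$.

It follows that these signs are conditionally independent and uniform. The $D_a$ are fixed by the conditioning, so $x_1,\dots,x_{q-1}$ are conditionally independent fair bits.

The conditional expected number of ones in the segment is thus $q/2+O(1)$. Next, $x_a$ is the second member of a pair exactly when the maximal string of ones ending at $a$ has positive even length. This has probability
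$$\sum_{s\ge1}2^{-2s-1}+O(2^{-a})=\frac16+O(2^{-a}).$$
The conditional expected number of pairs is therefore $q/6+O(1)$.

Any segment contributes at most $\ell$ to each of $M$, $N$ and $Y$. The expected contribution of the segments that are not clean is thus $O(\ell^2)$. Summing over segments gives
$$\mathbb EN=\tfrac12\mathbb EM+O(k/\ell+\ell^2),\qquad \mathbb EY=\tfrac16\mathbb EM+O(k/\ell+\ell^2),$$
as required. ∎

We need the following standard consequence of Azuma's inequality (see [McD]). If $f:S_k\to\mathbb R$ changes by at most $C$ whenever two entries are exchanged, then
$$\mathbb P\big(|f-\mathbb Ef|\ge x\big)\le2\exp\big(-x^2/(2kC^2)\big).\tag{2.11}$$

Exchanging two entries changes $\operatorname{des}(\pi)$ and $b(\pi)$ by at most $4$. It can change $h_i$ only at the two positions involved and at the positions of the at most four values adjacent to the exchanged ones. So it affects the contributions of at most six segments, and changes each of $M,N,Y$ by at most $6\ell$.

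Apply (2.11) to these five functions with $C=6\ell$ and $x=C\sqrt{2k\log k}=O(\Delta)$. Note that $\mathbb E\operatorname{des}(\pi)=(k-1)/2$ and $\mathbb Eb(\pi)<2$. By Lemma 2.6, all but a proportion $10/k$ of the permutations $\pi\in S_k$ satisfy $b(\pi)=O(\Delta)$ and
$$\operatorname{des}(\pi)=\frac k2+O(\Delta),\quad M=\frac k3+O(\Delta),\quad N=\frac k6+O(\Delta),\quad Y=\frac k{18}+O(\Delta).$$
For all of these, Lemma 2.5 supplies a layout with
$$c_k\le\Big(\frac12+\frac16-\frac19\Big)k+O(\Delta)=\frac{5k}{9}+O(\Delta),$$
$$H(J_0)\le\Big(1-\frac13+\frac19\Big)k+O(\Delta)=\frac{7k}{9}+O(\Delta).$$
By Lemma 2.4, they are all contained in a single permutation $Z(X,R,R)$ with $X=5k/9+O(\Delta)$ and $R=7k/9+O(\Delta)$. Its length is $\frac{35}{162}k^2+O(k\Delta)$, which proves Theorem 1.4. ∎

## 3. Discussion

Some dependence on bonds is unavoidable for the permutations used here. Along an increasing subsequence of $Z(X,R,T)$, both $c$ and $r$ are weakly increasing, and the even number $c+r$ is strictly increasing. Such a subsequence therefore has length at most $(X+R)/2$. So neither the permutation constructed for $b=0$ nor that of Theorem 1.4 contains $12\cdots k$.

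A single pattern can be accommodated by adding $k$ entries. We do not know how to accommodate all patterns with linearly many bonds by adding $o(k^2)$ entries. Doing so would show that $L(k)\le(1/4+o(1))k^2$.

For almost all patterns, the optimal constant now lies between $0.135$ and $0.217$, and we have no reason to believe that $35/162$ is best possible. Our choice of alternating rows makes the vertical cost linear, so that the optimisation is one-dimensional. If all rows are tilted the same way, as in the checkerboard of [EELW], the vertical cost depends on products $\epsilon_u\epsilon_v$ instead. One is then led to minimise the number of violated edges in a signed graph of maximum degree four, which may give a smaller constant.

Finally, the saving in Theorem 1.4 comes from rigid positions, and a pattern whose inverse is alternating has none. Is there nevertheless a constant $c<1/4$ such that $L(k,0)\le ck^2$ for all large $k$?
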